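# A one-pass Lindeberg proof of the Wang–Xu randomization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved that randomizing the signs of paired differences reproduces the null law of the Chen–Qin two-sample statistic, in any dimension and with no condition on the spectra of the covariance matrices. We give a short, self-contained proof. A single Lindeberg expansion compares the randomized data directly with Gaussian vectors that have the *population* covariances. Conditionally on the data, the second-order terms do not cancel, but they are martingale differences, so their sum is small. The proof needs no spectral truncation, no subsequences and no analysis of sample covariance or Gram matrices. It also gives explicit, dimension-free error bounds.

## 1. The theorem and its history

### Setting

Let $X_{k,i}$, for $k=1,2$ and $1\le i\le n_k$, be independent random vectors in $\mathbb R^p$ with means $\mu_k$ and covariances $\Sigma_{k,i}$. Assume $n_1,n_2\ge4$, and put $Y_{k,i}=X_{k,i}-\mu_k$. For an array $x=(x_{k,i})$ with group sizes $N_1,N_2\ge 2$, the statistic of Chen and Qin [4] is

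$$
T_{\rm CQ}(x)=\sum_{k=1}^2\frac{\sum_{i\ne j}\langle x_{k,i},x_{k,j}\rangle}{N_k(N_k-1)}-\frac{2\sum_{i,j}\langle x_{1,i},x_{2,j}\rangle}{N_1N_2}.
$$

Let $m_k=\lfloor n_k/2\rfloor$ and $\tilde X_{k,i}=(X_{k,2i}-X_{k,2i-1})/2$ for $i\le m_k$. Let $\epsilon_{k,i}$ be independent multipliers with mean $0$ and variance $1$, independent of the data. Define

$$
T=T_{\rm CQ}(Y),\qquad T^*=T_{\rm CQ}\big((\epsilon_{k,i}\tilde X_{k,i})\big),\qquad \sigma^2=\operatorname{Var}T.
$$

As in [11], we assume $\sigma>0$.

Write $\|A\|$ for the Frobenius norm. For symmetric $A$ and $\xi\sim N(0,I_p)$, put $\Gamma_A=\xi^\top A\xi-\operatorname{tr}A$. This variable is linear in $A$, and $E\Gamma_A^2=2\|A\|^2$. Set

$$
\Psi=\sum_{k,i}\frac{\Sigma_{k,i}}{n_k^2},\qquad s=\sqrt2\,\|\Psi\|,\qquad \Gamma=\frac{\Gamma_\Psi}{s}.
$$

Let $\mathcal F$ be the class of $f\in C^3(\mathbb R)$ with $|f|,|f'|,|f''|,|f'''|\le1$. The metric used in [11] is

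$$
d_3(\nu,\nu')=\sup_{f\in\mathcal F}\Big|\int f\,d\nu-\int f\,d\nu'\Big|.
$$

It metrizes weak convergence. In asymptotic statements, the dimension and the laws of the data may depend on $n=n_1+n_2$.

**Theorem WX** (Wang and Xu [11, Theorems 1 and 2]). *Suppose that:*

- **(A1)** $\min(n_1,n_2)\to\infty$.
- **(A2)** *For a fixed $\tau\ge3$, all $k,i$ and all positive semidefinite $B$,*
$$E(Y_{k,i}^\top BY_{k,i})^2\le\tau\,(E\,Y_{k,i}^\top BY_{k,i})^2<\infty.$$
- **(A3)** *For $k=1,2$, with $\bar\Sigma_k=n_k^{-1}\sum_i\Sigma_{k,i}$, we have $n_k^{-2}\sum_i\|\Sigma_{k,i}\|^2=o(\|\bar\Sigma_k\|^2)$.*

*Let the multipliers be Rademacher or standard normal. Then*

$$
d_3\big(\mathcal L(T/\sigma),\mathcal L(\Gamma)\big)\to0,\qquad
d_3\big(\mathcal L(T^*/\sigma\mid\tilde X),\mathcal L(\Gamma)\big)\xrightarrow{P}0.
$$

### Previous proofs

To my knowledge, the proof in [11] is the only one at this generality. It obtains the first limit by Lindeberg's method. Most of the work goes into the second limit, and proceeds as follows.

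1. Replace the Rademacher multipliers by Gaussian ones, conditionally on the data.
2. Pass to a subsequence along which the normalized eigenvalues of $\Psi$ converge, and split $\mathbb R^p$ into leading, intermediate and bulk eigenspaces.
3. Prove consistency of the conditional variances and of the leading sample covariance block.
4. Bound the trace of the fourth power of the off-diagonal bulk Gram matrix.
5. Prove a joint limit theorem for the leading and bulk parts, and remove the truncation.

The two theorems rest on an auxiliary universality theorem and twelve supplementary lemmas.

Later work treats neighbouring problems and does not contain Theorem WX. Huang, Austern and Orbanz [6] prove Gaussian universality for approximately polynomial functions of high-dimensional data. Zhao and Feng [12] treat spatial signs of i.i.d. elliptical data, again passing through Gaussian multipliers. Cai and Hu [1] treat maxima of canonical U-statistics of i.i.d. data under bounds on all moments, and validate a Gaussian multiplier bootstrap by comparing empirical and population covariance operators. Chakraborty and Das [2] treat norms of nondegenerate U-statistics, under a condition on the spectral mass outside the leading eigendirection.

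### What is new

The main contribution is a proof that omits all five steps above and obtains both limits from one lemma. It also gives a stronger, finite-sample statement.

Call a centered, square-integrable random vector $W$ **$\kappa$-regular** if

$$
E\langle u,W\rangle^4\le\kappa\,\big(E\langle u,W\rangle^2\big)^2\qquad\text{for all }u\in\mathbb R^p.
$$

**Theorem 1.** *Suppose that every $Y_{k,i}$ is $\tau$-regular, with $\tau\ge3$, and that $E\epsilon_{k,i}^4\le\gamma$. Put*

$$
\kappa=\tau\gamma,\qquad \delta^2=\frac1{s^2}\sum_{k,i}\frac{\|\Sigma_{k,i}\|^2}{n_k^4}.
$$

*(a) For every $f\in\mathcal F$,*

$$
|Ef(T/\sigma)-Ef(\Gamma)|\le52\,\kappa\delta,\qquad
E\big|E[f(T^*/\sigma)\mid\tilde X]-Ef(\Gamma)\big|\le52\,\kappa\delta.
$$

*(b) Moreover,*

$$
E\,d_3\big(\mathcal L(T^*/\sigma\mid\tilde X),\mathcal L(\Gamma)\big)\le154\,(\kappa\delta)^{2/7}.
$$

**Theorem 1 implies Theorem WX.** Taking $B=uu^\top$ in (A2) gives $\tau$-regularity, and $\gamma=3$ covers both multiplier laws. Since $\sum_k\|\bar\Sigma_k/n_k\|^2\le\|\Psi\|^2$, assumption (A3) gives $\delta\to0$. The first limit then follows from (a), and the second from (b) and Markov's inequality.

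Theorem 1 also allows non-symmetric multipliers and growing kurtosis, because it needs only $\kappa\delta\to0$. If the covariances are constant within each group, then $\delta^2\le1/(2\min(n_1,n_2))$. I have not optimized the constants or the exponent $2/7$.

### Sources of the method

The replacement method is Lindeberg's [7]. For its use with nonlinear functions, see Rotar' [10], Chatterjee [3], and Mossel, O'Donnell and Oleszkiewicz [8]. Lemma 2 is a standard fourth-moment estimate of Bonami type; compare [9, Chapter 9]. Without conditioning, Lemma 3 is a streamlined form of Wang and Xu's argument for their first limit. Deng and Zhang [5] used a martingale structure in the Lindeberg expansion for the wild bootstrap of maxima of sums. The observation here is that such a structure replaces the whole spectral analysis of $T^*$.

## 2. Two lemmas

Throughout this section, $\kappa\ge3$.

**Lemma 2.** *Centered Gaussian vectors are $\kappa$-regular. If $W$ and $S$ are independent and $\kappa$-regular, then every linear combination of them is $\kappa$-regular, and*

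$$
E\langle W,S\rangle^4\le\kappa^2\big(E\langle W,S\rangle^2\big)^2.
$$

*Proof.* A centered normal variable $a$ satisfies $Ea^4=3(Ea^2)^2$. Regularity is preserved by scalar multiplication. For $a=\langle u,W\rangle$ and $b=\langle u,S\rangle$,

$$
E(a+b)^4=Ea^4+6\,Ea^2\,Eb^2+Eb^4\le\kappa\,(Ea^2+Eb^2)^2.
$$

For the last claim, write $\operatorname{Cov}W=\sum_l u_lu_l^\top$. Conditioning on $S$ and then using Minkowski's inequality gives

$$
E\langle W,S\rangle^4\le\kappa\,E\Big(\sum_l\langle u_l,S\rangle^2\Big)^2
\le\kappa^2\Big(\sum_lE\langle u_l,S\rangle^2\Big)^2
=\kappa^2\big(E\langle W,S\rangle^2\big)^2.\qquad\blacksquare
$$

For vectors $w_1,\dots,w_N$, put

$$
Q(w)=\sum_{i\ne j}\langle w_i,w_j\rangle.
$$

In the next lemma, $U_i$ is the information about $W_i$ on which we condition. It may be constant.

**Lemma 3.** *Let $(U_i,W_i)$, $1\le i\le N$, be independent pairs. Suppose that $W_i$ is $\kappa$-regular with covariance $C_i$, and that $E[W_i\mid U_i]=0$. Put*

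$$
U=(U_1,\dots,U_N),\qquad C=\sum_iC_i,\qquad \rho^2=\sum_i\|C_i\|^2.
$$

*Then, for every $f\in\mathcal F$,*

$$
E\big|E[f(Q(W))\mid U]-Ef(\Gamma_C)\big|\le3\kappa\rho\,(1+\|C\|)^2.
$$

*Proof.* Take $G_i\sim N(0,C_i)$, independent of each other and of all the pairs. Define

$$
R_i=Q(W_1,\dots,W_{i-1},0,G_{i+1},\dots,G_N),\qquad
S_i=2\sum_{j<i}W_j+2\sum_{j>i}G_j,
$$

and set $A_i=\langle W_i,S_i\rangle$ and $B_i=\langle G_i,S_i\rangle$. Putting $W_i$ or $G_i$ in place of the $0$ turns $R_i$ into $R_i+A_i$ or $R_i+B_i$, respectively. Telescoping and Taylor's formula give

$$
\begin{aligned}
f(Q(W))-f(Q(G))&=\sum_i\big\{f(R_i+A_i)-f(R_i+B_i)\big\}\\
&=\sum_i\big\{f'(R_i)(A_i-B_i)+\eta_i+r_i\big\},
\end{aligned}\tag{1}
$$

where

$$
\eta_i=\tfrac12f''(R_i)(A_i^2-B_i^2),\qquad |r_i|\le\tfrac16\big(|A_i|^3+|B_i|^3\big).
$$

Both $A_i$ and $B_i$ have second moment

$$
v_i=4\operatorname{tr}\{C_i(C-C_i)\}\le4\operatorname{tr}(C_iC)\le4\|C_i\|\,\|C\|.
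$$

Together with Lemma 2, this gives

$$
EA_i^4,\ EB_i^4\le\kappa^2v_i^2,\qquad \sum_iv_i\le4\|C\|^2,\qquad \sum_iv_i^2\le16\rho^2\|C\|^2.\tag{2}
$$

We now take the conditional expectation of (1) given $U$.

*The first-order terms vanish.* Given $U$, the vector $W_i-G_i$ is centered and independent of $(R_i,S_i)$. Hence $E[f'(R_i)(A_i-B_i)\mid U]=0$.

*The second-order terms are martingale differences.* Put $\zeta_i=E[\eta_i\mid U]$. Since $\eta_i$ involves only $W_1,\dots,W_i$ and the Gaussian vectors, $\zeta_i$ is a function of $U_1,\dots,U_i$. Both $W_i$ and $G_i$ have covariance $C_i$ and are independent of $(R_i,S_i,U_1,\dots,U_{i-1})$. Therefore

$$
E[\eta_i\mid R_i,S_i,U_1,\dots,U_{i-1}]=\tfrac12f''(R_i)\big(S_i^\top C_iS_i-S_i^\top C_iS_i\big)=0.
$$

It follows that $E[\zeta_i\mid U_1,\dots,U_{i-1}]=0$, so the $\zeta_i$ are orthogonal. By Jensen's inequality and (2),

$$
E\Big(\sum_i\zeta_i\Big)^2=\sum_iE\zeta_i^2\le\frac14\sum_iE(A_i^4+B_i^4)\le8\kappa^2\rho^2\|C\|^2.
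$$

*The remainders are small.* By Cauchy–Schwarz, $E|A_i|^3\le(EA_i^2\,EA_i^4)^{1/2}\le\kappa v_i^{3/2}$, and likewise for $B_i$. Hence

$$
\sum_iE|r_i|\le\frac\kappa3\Big(\sum_iv_i\Big)^{1/2}\Big(\sum_iv_i^2\Big)^{1/2}\le\frac83\kappa\rho\|C\|^2.
$$

Finally, $Q(G)$ is independent of $U$, and

$$
Q(G)=\Big(\Big|\sum_iG_i\Big|^2-\operatorname{tr}C\Big)-\sum_i\big(|G_i|^2-\operatorname{tr}C_i\big).
$$

The first bracket has the law of $\Gamma_C$. The last sum is centered and has variance $2\rho^2$. Thus $|Ef(Q(G))-Ef(\Gamma_C)|\le\sqrt2\,\rho$. The total error is at most

$$
\sqrt8\,\kappa\rho\|C\|+\tfrac83\kappa\rho\|C\|^2+\sqrt2\,\rho\le3\kappa\rho\,(1+\|C\|)^2.\qquad\blacksquare
$$

## 3. Proof of Theorem 1

### Part (a)

We show that $T/\sigma$ and $T^*/\sigma$ each differ by $O(\delta)$ in $L^2$ from a form $Q(W)$ covered by Lemma 3.

Rescale the data so that $s=1$. This changes none of $T/\sigma$, $T^*/\sigma$, $\Gamma$ and $\delta$. With $D_{k,i}=\Sigma_{k,i}/n_k^2$, we then have

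$$
\Psi=\sum_{k,i}D_{k,i},\qquad \|\Psi\|^2=\tfrac12,\qquad \delta^2=\sum_{k,i}\|D_{k,i}\|^2.
$$

We may assume $\delta\le1/6$, since otherwise the claim follows from $|f|\le1$.

Let $V$ be $T$ or $T^*$, and make the following choices.

| $V$ | group size $N_k$ | $W_{k,i}$ | $U_{k,i}$ |
|---|---|---|---|
| $T$ | $n_k$ | $(-1)^kY_{k,i}/n_k$ | constant |
| $T^*$ | $m_k$ | $(-1)^k\epsilon_{k,i}\tilde X_{k,i}/m_k$ | $\tilde X_{k,i}$ |

The hypotheses of Lemma 3 hold in both rows. For the second row, $\tilde X_{k,i}=(Y_{k,2i}-Y_{k,2i-1})/2$ is $\tau$-regular by Lemma 2. Multiplying by $\epsilon_{k,i}$ makes it conditionally centered and $\tau\gamma$-regular.

**Covariances.** In both rows,

$$
\rho\le3\delta,\qquad\|C-\Psi\|\le3\delta,\qquad\text{and hence}\qquad\|C\|\le\tfrac54.\tag{3}
$$

In the first row, $C=\Psi$ and $\rho=\delta$. In the second,

$$
C_{k,i}=\theta_k(D_{k,2i-1}+D_{k,2i}),\qquad 1\le\theta_k:=\Big(\frac{n_k}{2m_k}\Big)^2\le1+\frac3{n_k}\le2,
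$$

so $\rho^2\le8\delta^2$. Also $C-\Psi=\sum_{k,i} b_{k,i}D_{k,i}$, where $b_{k,i}=\theta_k-1$ for a paired observation and $b_{k,i}=-1$ for an unpaired one. Each group has at most one unpaired observation, so $\sum b_{k,i}^2\le\sum_k(9/n_k+1)\le9$. Cauchy–Schwarz now gives (3).

**Weights.** Write $W_k=(W_{k,i})_{i\le N_k}$. By the definition of $T_{\rm CQ}$,

$$
V=Q(W)+\frac{Q(W_1)}{N_1-1}+\frac{Q(W_2)}{N_2-1}.
$$

For $N$ independent centered vectors, the inner products of distinct unordered pairs are orthogonal in $L^2$. In the notation of Lemma 3, this gives

$$
E\,Q(W)^2=2\sum_{i\ne j}\operatorname{tr}(C_iC_j)=2\|C\|^2-2\rho^2\le2(N-1)\rho^2.\tag{4}
$$

Apply (4) to each of the two independent groups, and then to the whole array. We obtain

$$
\|V-Q(W)\|_{L^2}\le\sqrt2\,\rho,\qquad \|V\|_{L^2}\le\sqrt2\,(\|C\|+\rho)\le3.\tag{5}
$$

**Normalization.** For $V=T$, (4) gives $E\,Q(W)^2=1-2\delta^2$. So (5) yields

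$$
|\sigma-1|\le\sqrt2\,\delta+2\delta^2\le2\delta,\qquad |\sigma^{-1}-1|\le3\delta.\tag{6}
$$

By (3), (5) and (6), in both rows

$$
\|V/\sigma-Q(W)\|_{L^2}\le14\delta,\qquad \|\Gamma_C-\Gamma\|_{L^2}=\sqrt2\,\|C-\Psi\|\le5\delta.
$$

Since $f$ is $1$-Lipschitz, Lemma 3 gives

$$
E\big|E[f(V/\sigma)\mid U]-Ef(\Gamma)\big|\le19\delta+9\big(\tfrac94\big)^2\kappa\delta\le52\,\kappa\delta.\qquad\blacksquare
$$

### Part (b)

It remains to move the supremum over $f$ inside the expectation, which we do by smoothing. We may assume $\kappa\delta\le1/2$, since $d_3\le2$. Then $\delta\le1/6$, and (5) and (6) give $\|T^*/\sigma\|_{L^2}\le5$.

Let $0<h\le1$, and let $Z$ be an independent standard normal variable with distribution function $\Phi$. Let $\hat H$ be the conditional distribution function of $T^*/\sigma+hZ$ given $\tilde X$. Let $H$ be the distribution function of $\Gamma+hZ$.

For $f\in\mathcal F$ we have $|Ef(y+hZ)-f(y)|\le h^2/2$. Integrating by parts and using $|f'|\le1$ therefore gives

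$$
d_3\big(\mathcal L(T^*/\sigma\mid\tilde X),\mathcal L(\Gamma)\big)\le h^2+\int_{\mathbb R}|\hat H(x)-H(x)|\,dx.
$$

For each $x$, the function $y\mapsto h^3\Phi((x-y)/h)$ belongs to $\mathcal F$. The two smoothed variables have second moments at most $26$ and $2$. Part (a) and Chebyshev's inequality thus give

$$
E|\hat H(x)-H(x)|\le\min\big\{52\,\kappa\delta h^{-3},\ 28x^{-2}\big\}.
$$

Since $\int_{\mathbb R}\min\{a,bx^{-2}\}\,dx=4\sqrt{ab}$, the expected distance is at most $h^2+153(\kappa\delta)^{1/2}h^{-3/2}$. Take $h=(\kappa\delta)^{1/7}$. $\blacksquare$

This completes the proof of Theorem 1, and hence of Theorem WX.

## 4. Limit laws, level and power

For completeness, we also derive the two corollaries of [11]. Nothing above depends on this section. Assume the hypotheses of Theorem 1 and $\kappa\delta\to0$; these hold under the hypotheses of Theorem WX.

For a nonnegative sequence $\lambda$ with $\sum_j\lambda_j^2\le1$, and independent standard normal variables $\xi_0,\xi_1,\dots$, put

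$$
Z_\lambda=\Big(1-\sum_{j\ge1}\lambda_j^2\Big)^{1/2}\xi_0+\frac1{\sqrt2}\sum_{j\ge1}\lambda_j(\xi_j^2-1).
$$

**Corollary 4** ([11, Corollary 1]). *The laws of $T/\sigma$ are tight, and every subsequential limit is the law of some $Z_\lambda$. Each such law occurs for some sequence of models.*

*Proof.* Tightness holds because $E(T/\sigma)^2=1$. The characteristic function of $(\xi_1^2-1)/\sqrt2$ has the form $\exp\{-t^2/2+\psi(t)\}$, where $\psi$ is continuous and $\psi(t)=O(|t|^3)$ near $0$. Hence

$$
Ee^{itZ_\lambda}=\exp\Big\{-t^2/2+\sum_j\psi(\lambda_jt)\Big\}.
$$

The variable $\Gamma$ has the law of $Z_{\lambda^{(n)}}$, where $\lambda^{(n)}$ lists the eigenvalues of $\Psi/\|\Psi\|$ in decreasing order, followed by zeros. Note that $\lambda_j^{(n)}\le j^{-1/2}$. Every subsequence has a further subsequence along which $\lambda^{(n)}$ converges coordinatewise to some $\lambda$, and $\sum_j\lambda_j^2\le1$ by Fatou's lemma. Since $\sum_j j^{-3/2}<\infty$, dominated convergence gives $\Gamma\Rightarrow Z_\lambda$. Theorem 1 then gives $T/\sigma\Rightarrow Z_\lambda$.

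Conversely, given $\lambda$, we may assume that it is nonincreasing. Take Gaussian data with $\min(n_1,n_2)\to\infty$ and a common covariance matrix. Let its eigenvalues be $\lambda_1,\dots,\lambda_n$ together with $n$ copies of $\{(1-\sum_{j\le n}\lambda_j^2)/n\}^{1/2}$. Then $\lambda^{(n)}\to\lambda$ coordinatewise. $\blacksquare$

Fix $\alpha\in(0,1)$. Let $\hat q$ be the conditional $(1-\alpha)$-quantile of $T^*$ given $\tilde X$. Let $F_n$ be the distribution function of $\Gamma$, and put $\Delta=\mu_1-\mu_2$.

**Corollary 5** ([11, Corollary 2]). *If $\Delta^\top\Psi\Delta=o(s^2)$, then*

$$
P\{T_{\rm CQ}(X)>\hat q\}=1-F_n\big(F_n^{-1}(1-\alpha)-|\Delta|^2/s\big)+o(1).
$$

*In particular, the rejection probability tends to $\alpha$ when $\mu_1=\mu_2$.*

*Proof.* It suffices to work along a subsequence on which $\Gamma\Rightarrow Z_\lambda$. The limit is either standard normal, or a positive multiple of a $\chi_1^2$ variable plus an independent variable. In both cases its distribution function $F$ is continuous and its support is an interval. So it has a unique $(1-\alpha)$-quantile $q$.

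Consequently, $F_n\to F$ uniformly and $F_n^{-1}(1-\alpha)\to q$. By (6), $\sigma/s\to1$, and Theorem 1(b) then gives $\hat q/s\to q$ in probability.

Expanding the statistic gives

$$
T_{\rm CQ}(X)=T+2\langle\Delta,\bar Y_1-\bar Y_2\rangle+|\Delta|^2,
$$

where $\bar Y_k=n_k^{-1}\sum_iY_{k,i}$. The middle term is centered and has variance $4\Delta^\top\Psi\Delta=o(s^2)$. Hence

$$
\big(T_{\rm CQ}(X)-|\Delta|^2-\hat q\big)/s\Rightarrow Z_\lambda-q.
$$

The distribution functions converge uniformly, because $F$ is continuous. The rejection probability is therefore $1-F(q-|\Delta|^2/s)+o(1)$. By uniform continuity of $F$ and uniform convergence of $F_n$, we may replace $q$ by $F_n^{-1}(1-\alpha)$ and $F$ by $F_n$. $\blacksquare$
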